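\documentclass{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\def\Z{{\mathbb Z}}

\begin{document}

\title[Topological complexity of hyperbolic groups via a tree]
{On topological complexity of hyperbolic groups via a spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dranishnikov's theorem that $\TC(\pi)=2n$ for
every geometrically finite group $\pi$ with cyclic centralizers and
$\cd\pi=n\ge 2$. It uses a spanning tree in a Cayley graph of $\pi$ and
ordinary cohomology of groups.
\end{abstract}

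\maketitle

\section{Introduction}

A {\em motion planning algorithm} over a set $U\subset X\times X$ is a
continuous map $s:U\to X^{[0,1]}$ which assigns to a pair $(x,y)$ a path
from $x$ to $y$. Farber~\cite{F1} defined the {\em topological
complexity} $\TC(X)$, taken here in its reduced form, as the least $k$
for which $X\times X$ is a union of $k+1$ open sets admitting such
algorithms. This number depends only on the homotopy type of $X$, so for
a discrete group $\pi$ one puts $\TC(\pi)=\TC(B\pi)$. The inequality
$\TC(X)\le\cat(X\times X)$ from~\cite{F1} and the Eilenberg--Ganea
theorem~\cite{EG}, that $\cat(BG)=\cd G$ when $\cd G\ge3$, give
\begin{equation}\label{upper}
\TC(\pi)\le\cd(\pi\times\pi)\qquad\text{when }\cd(\pi\times\pi)\ge3.
\end{equation}

Let $\pi$ be a geometrically finite group with cyclic centralizers and
$\cd\pi=n\ge2$, for example a torsion free hyperbolic group which is not
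free. Farber and Mescher~\cite{FM} showed that $\TC(\pi)$ misses the
bound~\eqref{upper} by at most one, and Dranishnikov~\cite{Dr2} proved
that $\TC(\pi)=2n$. His proof starts from the
Farber--Grant--Lupton--Oprea description~\cite{FGLO} of $\TC(\pi)$ in
terms of the classifying space $E_{\mathcal D}(\pi\times\pi)$ for a
family of subgroups. It constructs a model of this space and then passes
to one-point compactifications. The shortest earlier proof known to us
is due to Li~\cite{Li}. It starts from the same description and applies
Bredon cohomology to three L\"uck--Weiermann pushouts~\cite{LW}.
Hughes and Li~\cite{HL} extended the theorem to higher topological
complexity.

In this paper we prove Dranishnikov's theorem (Theorem~\ref{main})
directly from the definition of $\TC$, without classifying spaces for
families, Bredon cohomology, or equivariant homotopy theory. The tools
for the lower bound are excision and Shapiro's lemma. We write a nonzero
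class in $H^{2n}(\pi\times\pi,A)$ as the image of a class of degree zero
under $2n$ connecting homomorphisms, all coming from coefficient
sequences that split over the diagonal subgroup. Each of them makes the
class vanish on one more open set with a motion planning algorithm. So
$2n$ such sets cannot cover $B\pi\times B\pi$.

This kind of dimension shifting is due to Farber and Mescher~\cite{FM}.
They used tensor powers of the augmentation ideal of $\pi$, and their
last step is obstructed by the first cohomology of the centralizers. We
use instead the chain complex of a Cayley graph of $\pi$, which is made
of the lines that occur as fixed point sets in the model
of~\cite{Dr2}. Our main observation is that the lines through the unit
form a spanning tree, and that the diagonal subgroup acts freely on the
remaining edges. This allows us to use free modules from the third step
on, and no obstruction is left. Resolutions that split over a subgroup
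belong to Hochschild's relative homological algebra~\cite{Ho}; they were
applied to sectional category in~\cite{BCE}.

The proof occupies Sections 2 and 3. In Section 4, which is not needed
for it, we apply the same argument to another graph and remove the
commutativity assumption from the main theorem of~\cite{Li}.

\subsection{Notations and conventions}
A group is {\em geometrically finite} if it has a finite classifying
complex; such a group is torsion free. A group has {\em cyclic
centralizers} if the centralizer $Z(a)$ of each element $a\ne e$ is
cyclic. Torsion free hyperbolic groups have both
properties~\cite[III.$\Gamma$.3]{BH}.

Throughout, $G=\pi\times\pi$, and $\Delta\subset G$ is the diagonal
subgroup. The group $G$ acts on the set $\pi$ by $(g,h)x=gxh^{-1}$. A
short exact sequence of $G$-modules is {\em $\Delta$-split} if it splits
as a sequence of $\Delta$-modules. We put $B=B\pi\times B\pi$, with a
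base point on the diagonal. We regard a $G$-module $M$ as a local system
on $B$ and identify $H^*(G,M)$ with the singular cohomology $H^*(B;M)$.

\section{Admissible graphs}

\begin{defin}
An oriented graph $\Gamma$ with an orientation preserving $G$-action is
{\em admissible} if it has a $\Delta$-fixed vertex and a
$\Delta$-invariant spanning tree $T$ such that $\Delta$ acts freely on
the set of edges outside $T$.
\end{defin}

\subsection{Construction for groups with cyclic centralizers}

\begin{prop}\label{graph}
For a torsion free group $\pi$ with cyclic centralizers there is an
admissible graph whose vertex stabilizers are isomorphic to $\pi$ and
whose edge stabilizers are infinite cyclic.
\end{prop}

\begin{proof}
If $a,b\ne e$ commute, then the abelian group $Z(a)$ contains $b$, so
$Z(a)\subset Z(b)$, and by symmetry $Z(a)=Z(b)$. Thus, as noted
in~\cite{FGLO}, every nontrivial element lies in exactly one of the
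infinite cyclic groups $Z(a)$, $a\ne e$.

No element $c\ne e$ is conjugate to its inverse. Indeed, if
$gcg^{-1}=c^{-1}$, then $g^2\ne e$ and the abelian group $Z(g^2)$
contains both $g$ and $c$. This gives $c=c^{-1}$, which is impossible.
Hence we can choose one generator in each of the groups $Z(a)$, $a\ne e$,
so that the set $S$ of chosen generators is invariant under conjugation.
Note that $Z(c)=\langle c\rangle$ for $c\in S$.

Let $\Gamma$ be the Cayley graph with vertex set $\pi$ and with an edge
$[x,c]$ from $x$ to $xc$ for all $x\in\pi$ and $c\in S$. The action of
$G$ on $\pi$ extends to $\Gamma$ by the formula
$$(g,h)[x,c]=[gxh^{-1},hch^{-1}].$$
Every vertex is a translate of $e$, whose stabilizer is $\Delta$. Every
edge is a translate of some $[e,c]$, whose stabilizer is
$\{(g,g)\mid g\in Z(c)\}\cong\Z$.

Let $T$ be the union of the edges $[x,c]$ for which $x$ and $c$ commute.
It is $\Delta$-invariant. It consists of the lines with vertices
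$\dots,c^{-1},e,c,c^2,\dots$, one for each $c\in S$, and each vertex
other than $e$ lies on exactly one of these lines. So $T$ is a spanning
tree. Finally, if $(g,g)$ with $g\ne e$ fixes an edge $[x,c]$, then $x$
and $c$ lie in the abelian group $Z(g)$, and the edge belongs to $T$.
\end{proof}

\subsection{The resolution defined by an admissible graph}

\begin{prop}\label{resolution}
Let $\Gamma$ be an admissible graph. Then there are $\Delta$-split exact
sequences of $G$-modules
\begin{equation}\label{seq}
0\to K_{i+1}\to C_i\to K_i\to0,\qquad i\ge0,
\end{equation}
where $K_0=\Z$, the modules $C_0$ and $C_1$ are the cellular chain
groups of $\Gamma$, and $C_i$ is a free $G$-module for $i\ge2$.
\end{prop}

\begin{proof}
Let $K_1$ be the kernel of the augmentation $C_0\to\Z$. A $\Delta$-fixed
vertex splits the resulting sequence over $\Delta$.

Let $K_2$ be the kernel of the boundary map $\partial:C_1\to K_1$. Since
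$T$ is a spanning tree, $\partial$ restricts to an isomorphism of
$\Delta$-modules $C_1(T)\to K_1$. This gives the second $\Delta$-split
sequence. It also shows that $K_2\cong C_1/C_1(T)$ as a $\Delta$-module.
The edges outside $T$ form a basis of this quotient, so $K_2$ is free
over $\Delta$.

Suppose that $i\ge2$ and $K_i$ is projective over $\Delta$. Take any
epimorphism $C_i\to K_i$ from a free $G$-module, and let $K_{i+1}$ be its
kernel. This epimorphism splits over $\Delta$. Hence $K_{i+1}$ is a
direct summand of the free $\Delta$-module $C_i$, and the induction
continues.
\end{proof}

\section{Maximality of $\TC(\pi)$}

The dimension of $G$ was computed in~\cite{Dr1}. We include a proof to
keep the argument self-contained.

\begin{prop}[\cite{Dr1}]\label{square}
If $\pi$ is geometrically finite and $\cd\pi=n$, then $\cd G=2n$.
\end{prop}

\begin{proof}
The $\pi$-module $\Z$ has a resolution $F_*$ of length $n$ by finitely
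generated projective modules, and $D=H^n(\pi,\Z\pi)\ne0$
\cite[VIII.6.1 and VIII.6.7]{Br}. Put $F^i=\Hom_\pi(F_i,\Z\pi)$. Then
$D$ is the cokernel of $F^{n-1}\to F^n$, so it is a finitely generated
module and has a simple quotient $N$. Multiplication by a prime on $N$ is
either zero or bijective. Hence $N$ is a nonzero vector space over a
prime field, $N\otimes_\Z N\ne0$, and therefore $D\otimes_\Z D\ne0$.

The complex $F_*\otimes_\Z F_*$ is a projective resolution of $\Z$ over
$G$ of length $2n$, and its $\Z G$-dual is $F^*\otimes_\Z F^*$. By right
exactness of the tensor product,
$H^{2n}(G,\Z G)=D\otimes_\Z D\ne0$.
\end{proof}

The next proposition is a version of Schwarz's cup-length
argument~\cite{Sch}, with connecting homomorphisms in place of products.

\begin{prop}\label{step}
Let $0\to M'\to M\to M''\to0$ be a $\Delta$-split sequence with
connecting homomorphism $\delta$. Let $U,V\subset B$ be open sets such
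that $U$ admits a motion planning algorithm $s$. If $u\in H^j(B;M'')$
restricts to zero on $V$, then $\delta u\in H^{j+1}(B;M')$ restricts to
zero on $U\cup V$.
\end{prop}

\begin{proof}
The homotopy $(x,y,t)\mapsto(x,s(x,y)(t))$ joins the inclusion $U\to B$
to a map into the diagonal of $B$. Our sequence of local systems splits
over the diagonal, so it splits over $U$. Hence its connecting
homomorphism for the pair $(U,U\cap V)$ is zero. By excision, its
connecting homomorphism for the pair $(U\cup V,V)$ is zero as well.
Since $u|_V=0$, the class $u|_{U\cup V}$ is the image of some
$w\in H^j(U\cup V,V;M'')$. Then $(\delta u)|_{U\cup V}$ is the image of
$\delta w=0$.
\end{proof}

\begin{prop}\label{lower}
Let $\cd G=k<\infty$. Suppose that there is an admissible graph with
$\cd H\le k-1$ for all vertex stabilizers $H$ and $\cd H\le k-2$ for all
edge stabilizers $H$. Then $\TC(\pi)\ge k$.
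\end{prop}

\begin{proof}
Choose a $G$-module $A$ and a nonzero class $u_k\in H^k(G,A)$. Put
$A_i=\Hom_\Z(K_i,A)$ with the diagonal action, so that $A_0=A$. The
functor $\Hom_\Z(-,A)$ turns~\eqref{seq} into $\Delta$-split exact
sequences
$$0\to A_i\to\Hom_\Z(C_i,A)\to A_{i+1}\to0.$$
Each $C_i$ is a direct sum of modules $\Z[G/H]$, where $H$ is a vertex
stabilizer for $i=0$, an edge stabilizer for $i=1$, and the trivial group
for $i\ge2$. The module $\Hom_\Z(\Z[G/H],A)$ is coinduced from the
$H$-module $A$, so Shapiro's lemma~\cite[III.6.2]{Br} gives
$$H^{k-i}(G,\Hom_\Z(C_i,A))=\prod H^{k-i}(H,A),$$
with one factor for each summand. For $0\le i<k$ all the factors vanish,
since $\cd H<k-i$. Therefore the connecting homomorphisms
$$H^0(G,A_k)\xrightarrow{\ \delta\ }H^1(G,A_{k-1})
\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }H^k(G,A_0)$$
are surjective, and we can choose classes $u_j\in H^j(G,A_{k-j})$ with
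$\delta u_{j-1}=u_j$ for $1\le j\le k$.

Assume that $\TC(\pi)<k$. Then $B$ is covered by open sets
$U_1,\dots,U_k$, possibly empty, with motion planning algorithms. The
class $u_0$ restricts to zero on the empty set. By
Proposition~\ref{step} and induction, $u_j$ restricts to zero on
$U_1\cup\dots\cup U_j$. For $j=k$ we get $u_k=0$, a contradiction.
\end{proof}

We can now prove the main theorem of~\cite{Dr2}.

\begin{thm}[Dranishnikov]\label{main}
Let $\pi$ be a geometrically finite group with cyclic centralizers. If
$\cd\pi=n\ge2$, then $\TC(\pi)=2n$.
\end{thm}

\begin{proof}
By Proposition~\ref{square}, $\cd G=2n$. The graph of
Proposition~\ref{graph} has vertex stabilizers of dimension $n\le2n-1$
and edge stabilizers of dimension $1\le2n-2$. Hence $\TC(\pi)\ge2n$ by
Proposition~\ref{lower}. The opposite inequality is~\eqref{upper}.
\end{proof}

This applies to all torsion free hyperbolic groups with $\cd\pi\ge2$.
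The other nontrivial ones are free~\cite{St}. For them it is known that
$\TC(\pi)=2$, with the exception $\TC(\Z)=1$
\cite[Proposition 4.42]{F2}.

\section{Maximal $\TC$ via malnormal subgroups}

A collection $\{P_i\}$ of subgroups of $\pi$ is {\em malnormal} if
$gP_ig^{-1}\cap P_j\ne\{e\}$ implies $i=j$ and $g\in P_i$.
Li~\cite{Li} proved the following theorem for abelian groups $P_i$.

\begin{thm}
Let $2\le\cd\pi<\infty$ and $k=\cd(\pi\times\pi)$. Suppose that $\pi$
has a malnormal collection $\{P_i\}$ with $\cd(P_i\times P_i)<k$ for all
$i$, and that $Z(b)$ is cyclic for every $b\ne e$ which is not conjugate
into any $P_i$. Then $\TC(\pi)=k$.
\end{thm}

\begin{proof}
Note that $\pi$ is torsion free. Let $\mathcal P$ consist of the
conjugates of the nontrivial $P_i$ and of the cyclic groups $Z(b)$ from
the statement. By malnormality, no nontrivial element $a$ of such a group
$Z(b)$ is conjugate into any $P_i$. So $Z(a)$ is cyclic, and hence
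$Z(a)=Z(b)$. If $g\ne e$ normalizes $Z(b)\cong\Z$, then $g^2\in Z(b)$,
and so $g\in Z(g^2)=Z(b)$. It follows that each nontrivial element of
$\pi$ lies in exactly one member of $\mathcal P$, and that each member is
its own normalizer. In particular, $xPx^{-1}\cap P=\{e\}$ for
$P\in\mathcal P$ and $x\notin P$.

Let $\Gamma$ be the graph whose vertices are the elements $x\in\pi$ and
the cosets $xP$, $P\in\mathcal P$, with an edge from each element to
each coset containing it. The action of $G$ on $\pi$ permutes these
cosets, so $G$ acts on $\Gamma$. The stabilizer of $e$ is $\Delta$. If
$gPh^{-1}=P$, then $hPh^{-1}=P$, so $h\in P$ and $g\in P$. Thus the
stabilizer of $P$ is $P\times P$, and that of the edge from $e$ to $P$ is
the diagonal copy of $P$. All vertices and edges are translates of
these.

The stabilizer $xPx^{-1}\times P$ of a coset $xP\ne P$ meets $\Delta$
trivially. So $\Delta$ acts freely on the set of such cosets and on the
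set of edges ending at them. The edges ending at the vertices
$P\in\mathcal P$ form a $\Delta$-invariant tree which contains all
elements of $\pi$. We add to it one edge ending at each coset $xP\ne P$,
choosing these edges $\Delta$-equivariantly. The result is a spanning
tree, which shows that $\Gamma$ is admissible.

Recall that $\cd(H\times\Z)=\cd H+1$ when $\cd H$ is finite. Since $\pi$
and each $P\in\mathcal P$ contain $\Z$, we obtain $\cd\pi\le k-1$, hence
$k\ge3$, and $\cd P+1\le\cd(P\times P)\le k-1$ for all $P\in\mathcal P$.
Proposition~\ref{lower} and~\eqref{upper} complete the proof.
\end{proof}

\end{document}
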